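\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\spa}{span}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{Umbilical surfaces of products of space forms\\ via Hill's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Orjuela and Tojeiro's classification of the umbilical surfaces of $\Q_{k_1}^{n_1}\times\Q_{k_2}^{n_2}$, $k_1+k_2\neq0$. It rests on the fact that each component of such a surface, suitably rescaled, is a real solution of a Hill equation.
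\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification. Primary 53B25; Secondary 53C40.}}

\section{Introduction}

An isometric immersion $f$ of a Riemannian manifold $(M,g)$ is called \emph{umbilical} when its second fundamental form has the form
$$\alpha_f(X,Y)=g(X,Y)H$$
for a normal vector field $H$, which is then the mean curvature vector.

Nikolayevsky \cite{ni} reduced the study of such immersions into symmetric spaces to the case of products of space forms. For two factors $\Q_{k_1}^{n_1}\times\Q_{k_2}^{n_2}$ with $k_1+k_2\neq0$, Mendon\c ca and Tojeiro \cite{mt1} treated submanifolds of dimension at least three, and Orjuela and Tojeiro \cite{ot} treated surfaces, among which they discovered two new families of flat examples. Both classifications contain a case that leads to $\Sf^n\times\R$ and $\Hy^n\times\R$. For these spaces see \cite{st}, \cite{mt2} and \cite{jt}; the last paper also covers $k_1+k_2=0$.

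This note gives a simpler proof of the main theorem of \cite{ot}, stated below as Theorem~\ref{thm:main}. The original proof works with the Gauss, Codazzi and Ricci equations and three auxiliary tensors. It then applies a theorem on reduction of codimension, and identifies the flat examples through Frenet frames in Lorentz space, with a separate treatment of light-like curvature vectors. For three of the five cases of the theorem it relies on \cite{mt1}.

We study instead the two components of $f=(f_1,f_2)$ one at a time. If $g=e^{2u}|dz|^2$, then $\psi_i=e^{-u}f_i$ is a real solution of an equation $\psi_{zz}=p_i\psi$. This confines $f_i$ to a totally geodesic submanifold of dimension at most three. It also forces $p_i$ to be holomorphic wherever $f_i$ is an immersion, simply because $\psi_{zz\bar z\bar z}$ is real. If both components are immersions, then holomorphicity of $p_1-p_2$ implies that the metrics they induce are parallel, and what remains is a linear system with constant coefficients. All five cases are proved here, and no result of \cite{ot} or \cite{mt1} is used.

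Hill's equation for the rescaled position vector is a known tool of M\"obius surface geometry, and we borrow it from Burstall, Pedit and Pinkall \cite{bpp}. Lemma~\ref{le:hill} is an elementary coordinate form of the principle that a M\"obius structure with enough solutions is flat; see Calderbank \cite{ca} and Randall \cite{ra}. The use of holomorphic quadratic differentials in product spaces goes back to Abresch and Rosenberg \cite{ar}. The examples of Section~3, their splitting as sums of two curves, and the continuity argument in Lemma~\ref{le:parallel} come from \cite{ot}. Our contribution is to attach a Hill equation to each factor and to compare the two.

\section{Preliminaries}

All maps are smooth and $M=M^2$ is connected. It need not be complete or orientable.

\subsection{The flat ambient spaces}

We place $\Q_k^n$ in an $(n+1)$-dimensional vector space $E$, which is Euclidean if $k\geq0$ and Lorentzian if $k<0$. For $k\neq0$ it is the quadric $\<x,x\>=1/k$, or one sheet $\Hy^n_k$ of it if $k<0$. For $k=0$ it is the hyperplane $\{1\}\times\R^n$; in explicit parametrizations we omit the constant coordinate. In all three cases:
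\begin{itemize}
\item the position vector $x$ is transversal to $\Q_k^n$, the vector $kx$ is normal, and the second fundamental form is $-k\<X,Y\>x$;
\item a linear subspace of dimension $m+1$ that meets $\Q_k^n$ cuts out a totally geodesic $\Q_k^m$, which consists of one or two points if $m=0$.
\end{itemize}

\subsection{The fundamental equations}

Let $f=(f_1,f_2)\colon (M,g)\to\Q_{k_1}^{n_1}\times\Q_{k_2}^{n_2}\subset E_1\times E_2$ be an umbilical isometric immersion with mean curvature vector $H=(H_1,H_2)$. Put $g_i=\<df_i,df_i\>$, so that $g=g_1+g_2$. With $\Hess f_i(X,Y)=XYf_i-df_i(\nabla_XY)$, the Gauss formula reads
\begin{equation}\label{eq:hess}
\Hess f_i(X,Y)=g(X,Y)H_i-k_i\,g_i(X,Y)f_i,\qquad i=1,2.
\end{equation}
Since $k_if_i$ is orthogonal to the image of $df_i$, it follows that
\begin{equation}\label{eq:nabla}
(\nabla_Xg_i)(Y,Z)=g(X,Y)\<H_i,df_iZ\>+g(X,Z)\<H_i,df_iY\>.
\end{equation}

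Take a local isothermal coordinate $z$, write $g=e^{2u}|dz|^2$, and extend all tensors complex multilinearly. Then
$$g(\partial_z,\partial_z)=0,\qquad g(\partial_z,\partial_{\bar z})=\tfrac12e^{2u},\qquad \nabla_{\partial_z}\partial_z=2u_z\partial_z,\qquad\nabla_{\partial_{\bar z}}\partial_z=0.$$
The functions $q_i=g_i(\partial_z,\partial_z)$ satisfy $q_1+q_2=0$, and \eqref{eq:nabla} gives
\begin{equation}\label{eq:q}
(q_i)_{\bar z}=e^{2u}\<H_i,(f_i)_z\>.
\end{equation}
Evaluating \eqref{eq:hess} on $(\partial_z,\partial_z)$ yields $(f_i)_{zz}-2u_z(f_i)_z=-k_iq_if_i$. Hence the real vector-valued function $\psi_i=e^{-u}f_i$ satisfies \emph{Hill's equation}
\begin{equation}\label{eq:hill}
(\psi_i)_{zz}=p_i\psi_i,\qquad\text{where}\quad p_i=u_z^2-u_{zz}-k_iq_i.
\end{equation}
The two potentials are related by
\begin{equation}\label{eq:diff}
p_1-p_2=(k_1+k_2)\,q_2.
\end{equation}

\subsection{Reduction of codimension}

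\begin{proposition}\label{prop:red}
The subspace $W_i=\spa\{f_i(x),H_i(x)\}+df_i(T_xM)$ of $E_i$ does not depend on $x\in M$. It has dimension at most four, and at most two if $f_i$ has rank less than two on some nonempty open set.
\end{proposition}

\begin{proof}
Drop the index from $\psi_i$ and $p_i$. By \eqref{eq:hess}, $(f_i)_{z\bar z}$ equals $\frac12e^{2u}H_i$ plus a multiple of $f_i$. So $W_i\otimes\C$ is spanned by
$$\psi,\quad\psi_z,\quad\psi_{\bar z},\quad\psi_{z\bar z}.$$
The identities $\psi_{zz}=p\psi$ and $\psi_{zz\bar z}=p_{\bar z}\psi+p\psi_{\bar z}$, together with their conjugates, express the first derivatives of these four functions as linear combinations of the same four, with smooth coefficients. By uniqueness for linear ordinary differential equations, a linear form that annihilates all four at one point does so along every curve through that point. Thus $W_i$ is locally constant, hence constant, and $\dim W_i\leq4$.

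Suppose that $f_i$ has rank less than two on a nonempty open set. On a smaller one the rank is constant and there is a unit vector field $X$ with $df_iX=0$. There \eqref{eq:hess} gives $H_i=-df_i(\nabla_XX)$. So $W_i$ is spanned by $f_i$ and the image of $df_i$, and $\dim W_i\leq2$.
\end{proof}

\section{Flat umbilical surfaces in $\Hy_k^3\times\R^2$ and $\Hy_{k_1}^3\times\Hy_{k_2}^3$}

The two families found in \cite{ot} can be assembled from one building block. Given $a>b>0$ and $k\leq0$, define $\Phi_0^{a,b}\colon\R^2\to\R^2$ and, for $k<0$, $\Phi_k^{a,b}\colon\R^2\to\Hy_k^3$ by
\begin{align*}
\Phi_0^{a,b}(s,t)&=\big(\sqrt a\,s,\ \sqrt b\,t\big),\\
\Phi_k^{a,b}(s,t)&=c\Big(\sqrt a\cosh\frac sc,\ \sqrt a\sinh\frac sc,\ \sqrt b\cos\frac tc,\ \sqrt b\sin\frac tc\Big),\qquad \frac1{c^2}=-k(a-b),
\end{align*}
where $c>0$ and the signature in the second line is $(-,+,+,+)$. In both cases $\varphi=\Phi_k^{a,b}$ satisfies
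\begin{equation}\label{eq:block}
\<d\varphi,d\varphi\>=a\,ds^2+b\,dt^2,\qquad\varphi_{st}=0,\qquad\varphi_{ss}-\varphi_{tt}=-k(a-b)\varphi.
\end{equation}
For $0<\lambda_1<\lambda_2<1$ and $k_1<0$, $k_2\leq0$, set
\begin{equation}\label{eq:F}
F(s,t)=\Big(\Phi_{k_1}^{1-\lambda_1,\,1-\lambda_2}(s,t),\ \Phi_{k_2}^{\lambda_2,\,\lambda_1}(t,s)\Big).
\end{equation}

\begin{example}\label{ex:1}
For $k_2=0$, formula \eqref{eq:F} defines a two-parameter family of surfaces in $\Hy_{k_1}^3\times\R^2$.
\end{example}

\begin{example}\label{ex:2}
For $k_2<0$, it defines a two-parameter family of surfaces in $\Hy_{k_1}^3\times\Hy_{k_2}^3$.
\end{example}

These are the surfaces of \cite[Section 3]{ot}, with the same parameters $\lambda_1,\lambda_2$, up to the order of the two coordinates of the factor $\R^2$. By \eqref{eq:block}, $F$ induces the metric $ds^2+dt^2$, while $F_{st}=0$ and $F_{ss}-F_{tt}$ is normal to the product. So $F$ is flat and umbilical. It is a proper embedding, because $s$ and $t$ can be recovered as smooth functions of the ambient coordinates.

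The next lemma says that \eqref{eq:block} has no other solutions.

\begin{lemma}\label{le:block}
Let $N$ be a connected surface and $(s,t)\colon N\to\R^2$ a local diffeomorphism that vanishes at a point $o$. Suppose that $\varphi\colon N\to\Q_k^n$ satisfies \eqref{eq:block} with constants $a>b>0$. Then $k\leq0$ and $\varphi=\iota\circ\Phi_k^{a,b}(s,t)$, where $\iota$ is a totally geodesic isometric embedding into $\Q_k^n$ of $\R^2$ if $k=0$, and of $\Hy_k^3$ if $k<0$.
\end{lemma}

\begin{proof}
Differentiating the first equation in \eqref{eq:block} and using $\varphi_{st}=0$ shows that $\varphi_s,\varphi_t,\varphi_{ss},\varphi_{tt}$ are mutually orthogonal. Put $\mu=-k(a-b)$. Differentiating the third equation gives
\begin{equation}\label{eq:ode}
\varphi_{sss}=\mu\varphi_s,\qquad\varphi_{ttt}=-\mu\varphi_t.
\end{equation}
Therefore
$$\<\varphi_{ss},\varphi_{ss}\>=-\<\varphi_s,\varphi_{sss}\>=-\mu a,\qquad\<\varphi_{tt},\varphi_{tt}\>=-\<\varphi_t,\varphi_{ttt}\>=\mu b.$$

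If $k\geq0$, then $E$ is Euclidean and both numbers are nonnegative. This forces $\mu=0$, so $k=0$ and $\varphi_{ss}=\varphi_{tt}=0$. Thus $\varphi_s$ and $\varphi_t$ are constant orthogonal vectors of lengths $\sqrt a$ and $\sqrt b$, which is the claim in this case.

If $k<0$, then $\mu=1/c^2$. By \eqref{eq:ode} and $\varphi_{st}=0$,
$$\varphi_s=\sqrt a\Big(\sinh\frac sc\,e_1+\cosh\frac sc\,e_2\Big),\qquad\varphi_t=\sqrt b\Big(-\sin\frac tc\,e_3+\cos\frac tc\,e_4\Big).$$
The vectors $e_1,\dots,e_4$ are uniquely determined and locally constant, hence constant on $N$. They are the values at $o$ of $c\varphi_{ss}/\sqrt a$, $\varphi_s/\sqrt a$, $-c\varphi_{tt}/\sqrt b$ and $\varphi_t/\sqrt b$, so they are orthonormal, with $e_1$ time-like. Finally, $\varphi=c^2(\varphi_{ss}-\varphi_{tt})$ is precisely $\Phi_k^{a,b}(s,t)$ written in the basis $e_1,\dots,e_4$.
\end{proof}

\section{The main step}

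\begin{lemma}\label{le:hill}
Let $\psi$ be a map from an open subset of $\C$ to a real vector space such that $\psi_{zz}=p\psi$ for a smooth complex function $p$. Then $p_{\bar z}=0$ wherever $\psi,\psi_z,\psi_{\bar z}$ are linearly independent over $\C$.
\end{lemma}

\begin{proof}
As $\psi$ is real, $\psi_{\bar z\bar z}=\bar p\psi$. Hence
$$\psi_{zz\bar z\bar z}=(p\psi)_{\bar z\bar z}=\big(p_{\bar z\bar z}+|p|^2\big)\psi+2p_{\bar z}\,\psi_{\bar z}.$$
The left-hand side is real. So the right-hand side equals its conjugate, which is a combination of $\psi$ and $\psi_z$ alone. The coefficient of $\psi_{\bar z}$ must therefore vanish.
\end{proof}

\begin{lemma}\label{le:parallel}
Let $f$ be as in Subsection 2.2, with $k_1+k_2\neq0$. If $f_1$ and $f_2$ both have rank two at some point, then $g_1$ and $g_2$ are parallel and positive definite on all of $M$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be a connected component of the open set where both ranks are two. Since $f_i$ is transversal to $\Q_{k_i}^{n_i}$, the vectors $\psi_i,(\psi_i)_z,(\psi_i)_{\bar z}$ are independent on any isothermal chart in $\mathcal U$. By \eqref{eq:hill} and Lemma~\ref{le:hill}, $p_1$ and $p_2$ are holomorphic there. By \eqref{eq:diff}, so is $q_2=-q_1$. Now \eqref{eq:q} shows that the real one-form $\<H_i,df_i\>$ vanishes, and \eqref{eq:nabla} gives $\nabla g_i=0$ on $\mathcal U$.

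In particular, the eigenvalues of $g_1$ and $g_2$ with respect to $g$ are positive constants on $\mathcal U$, hence also on its closure. So $\mathcal U$ is closed as well as open, and $\mathcal U=M$.
\end{proof}

\section{The main result}

\begin{theorem}[Orjuela--Tojeiro \cite{ot}]\label{thm:main}
Suppose that $k_1+k_2\neq0$ and that the isometric immersion $f\colon M^2\to\Q_{k_1}^{n_1}\times\Q_{k_2}^{n_2}$ is umbilical but not totally geodesic. Then, up to the order of the factors, $f$ is of one of the following types.
\begin{itemize}
\item[(i)] The image of $f$ lies in a slice $\Q_{k_1}^{n_1}\times\{x_2\}$, and $f$ is umbilical as an immersion into that slice.

\item[(ii)] $f=(\cos\theta\,\phi_1,\sin\theta\,\phi_2)$, where $\theta\in(0,\pi/2)$ and $\phi_i\colon M^2\to\Q_{\tilde k_i}^{n_i}$ are umbilical isometric immersions, with $\tilde k_1=k_1\cos^2\theta$ and $\tilde k_2=k_2\sin^2\theta$.

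\item[(iii)] $k_1<0=k_2$, $n_1\geq3$, $n_2\geq2$, and $f=j\circ\tilde f$. Here $j\colon\Q_{k_1}^3\times\R^2\to\Q_{k_1}^{n_1}\times\R^{n_2}$ is a totally geodesic isometric embedding, and $\tilde f$ is an isometric immersion of $M^2$ onto an open subset of a surface of Example~\ref{ex:1}.

\item[(iv)] $k_1,k_2<0$, $n_1,n_2\geq3$, and $f=j\circ\tilde f$. Here $j\colon\Q_{k_1}^3\times\Q_{k_2}^3\to\Q_{k_1}^{n_1}\times\Q_{k_2}^{n_2}$ is a totally geodesic isometric embedding, and $\tilde f$ is an isometric immersion of $M^2$ onto an open subset of a surface of Example~\ref{ex:2}.

\item[(v)] For some $\delta\in\{0,1\}$ there are a totally geodesic isometric embedding $j\colon\Q_{k_1}^1\times\Q_{k_2}^{2+\delta}\to\Q_{k_1}^{n_1}\times\Q_{k_2}^{n_2}$, a Riemannian covering $\Pi\colon\R\times\Q_{k_2}^{2+\delta}\to\Q_{k_1}^1\times\Q_{k_2}^{2+\delta}$, and an umbilical isometric immersion $\tilde f$ into $\R\times\Q_{k_2}^{2+\delta}$ with the following property. If $k_1\leq0$, then $\Pi$ is an isometry, $\tilde f$ is defined on $M^2$, and $f=j\circ\Pi\circ\tilde f$. If $k_1>0$, then $\tilde f$ is defined on the universal covering $\tilde\Pi\colon\tilde M^2\to M^2$, and $f\circ\tilde\Pi=j\circ\Pi\circ\tilde f$.
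\end{itemize}
\end{theorem}

\begin{proof}
If one of the components is constant, then (i) holds, because slices are totally geodesic. Assume that neither is constant. Then the spaces $W_i$ of Proposition~\ref{prop:red} have dimension at least two.

\medskip
\noindent\emph{Case 1: there is no point at which both components have rank two.}
The set where $f_2$ has rank two is open. If it is empty, $f_2$ has rank less than two everywhere; otherwise $f_1$ has rank less than two on it. So, after reordering the factors, Proposition~\ref{prop:red} gives $\dim W_1=2$ and $\dim W_2=m+1$ with $1\leq m\leq3$. As $f_i(M)\subset W_i$, we can write $f=j\circ\bar f$, where $j$ is the totally geodesic inclusion of
$$\big(W_1\cap\Q_{k_1}^{n_1}\big)\times\big(W_2\cap\Q_{k_2}^{n_2}\big)=\Q_{k_1}^1\times\Q_{k_2}^m$$
and $\bar f$ is an umbilical isometric immersion. If $m=1$, then $\bar f$ would be a local isometry and $f$ would be totally geodesic. Hence $m=2+\delta$ with $\delta\in\{0,1\}$. Let $\Pi$ be the product of the arc-length parametrization $\R\to\Q_{k_1}^1$ with the identity. Take $\tilde f=\Pi^{-1}\circ\bar f$ if $k_1\leq0$, and let $\tilde f$ be a lift of $\bar f\circ\tilde\Pi$ through $\Pi$ if $k_1>0$. This is (v).

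\medskip
\noindent\emph{Case 2: both components have rank two at some point.}
Order the factors so that $k_1\neq0$. By Lemma~\ref{le:parallel}, $g_2$ is parallel, and its eigenvalues are constants with $0<\lambda_1\leq\lambda_2<1$.

Suppose that $\lambda_1=\lambda_2=\sin^2\theta$, with $\theta\in(0,\pi/2)$. Then $g_1=\cos^2\theta\,g$ and $g_2=\sin^2\theta\,g$. So $\phi_1=f_1/\cos\theta$ and $\phi_2=f_2/\sin\theta$ are isometric immersions into $\Q_{\tilde k_1}^{n_1}$ and $\Q_{\tilde k_2}^{n_2}$. By \eqref{eq:hess}, $\Hess\phi_i$ is $g$ times a vector field, so $\phi_i$ is umbilical. This is (ii).

Suppose that $\lambda_1<\lambda_2$. The two eigenline fields of $g_2$ are parallel, so on the universal covering $\tilde M$ they are spanned by parallel unit vector fields. These are the gradients of functions $s$ and $t$, which we choose to vanish at a common point. Then $(s,t)\colon\tilde M\to\R^2$ is a local isometry, and
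$$g_1=(1-\lambda_1)\,ds^2+(1-\lambda_2)\,dt^2,\qquad g_2=\lambda_2\,dt^2+\lambda_1\,ds^2.$$
In these coordinates the Hessian is the matrix of second partial derivatives. Hence \eqref{eq:hess} shows that $f_1\circ\tilde\Pi$ satisfies \eqref{eq:block} with $(a,b)=(1-\lambda_1,1-\lambda_2)$. Likewise $f_2\circ\tilde\Pi$ satisfies it with $(a,b)=(\lambda_2,\lambda_1)$ and with $s$ and $t$ interchanged. Applying Lemma~\ref{le:block} to both maps, we obtain $k_1<0$, $k_2\leq0$ and
$$f\circ\tilde\Pi=j\circ F(s,t),$$
where $F$ is given by \eqref{eq:F} and $j=\iota_1\times\iota_2$ is a totally geodesic isometric embedding. The existence of $\iota_1$ and $\iota_2$ gives the stated bounds on $n_1$ and $n_2$. The isometric immersion $\tilde f=j^{-1}\circ f$ is defined on $M$ itself. Its image is the image under the embedding $F$ of the open set $(s,t)(\tilde M)\subset\R^2$. This is (iii) if $k_2=0$ and (iv) if $k_2<0$.
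\end{proof}

\end{document}
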